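\documentclass[11pt,reqno]{amsproc}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand\dd{\,{\rm d}}
\newcommand\RR{{\mathbb R}}
\newcommand\DD{{\mathbb D}}
\newcommand\cO{{\mathcal O}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand\cX{{\mathcal X}}
\newcommand\sfE{{\mathsf E}}
\newcommand\sfF{{\mathsf F}}
\newcommand\sfS{{\mathsf S}}
\newcommand\sfe{{\mathsf e}}
\newcommand\sfm{{\mathsf m}}

\begin{document}

\title[Geometric means and entropy maximization]{Geometric means and entropy maximization for vortex patches}
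\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q31, 49Q22}
\keywords{Euler equations, vortex patches, entropy maximization, negative temperature, geometric mean}

\begin{abstract}
Coti Zelati and Delgadino proved that the maximal entropy of a vortex patch in the disk is a strictly concave function of the energy, and that the free energy has exactly one maximizer at each temperature. We give a short proof of both results. Two radial vorticities are interpolated by taking the geometric mean of the radii that enclose equal mass. This operation averages the energy, gains entropy and respects the pointwise bound on the vorticity, so that neither Euler--Lagrange equations nor a min-max theorem are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Statistical equilibria of two-dimensional ideal flows}\label{sec:intro}

In a bounded, smooth, simply connected domain $\Omega\subset\RR^2$, the vorticity $\omega$ of an ideal incompressible fluid solves the Euler equations
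\begin{equation}\label{eq:Euler}\tag{E}
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad
\begin{cases}
\Delta\psi=\omega,&\text{in }\Omega,\\
\psi=0,&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The flow rearranges $\omega$ and conserves the \emph{kinetic energy}
\[
\sfE(\omega)=\frac12\int_\Omega|\nabla\psi|^2\dd x=-\frac12\int_\Omega\psi\,\omega\dd x .
\]
If the initial datum is a \emph{vortex patch}, namely the indicator function of a set of area $\sfm|\Omega|$ with $\sfm\in(0,1)$, then the solution and all its weak-$*$ limits belong to
\[
\cO=\left\{\omega\in L^\infty(\Omega):\ 0\le\omega\le1,\ \frac1{|\Omega|}\int_\Omega\omega\dd x=\sfm\right\}.
\]
Statistical theories going back to Onsager \cite{Onsager,Miller,RS} propose to describe the long-time behavior by maximizing, among the elements of $\cO$ with the right energy, an \emph{entropy}
\[
\sfS_f(\omega)=\frac1{|\Omega|}\int_\Omega f(\omega)\dd x,\qquad f:[0,1]\to\RR\ \text{ continuous and concave}.
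\]

\subsection{The microcanonical and canonical problems}
In the weak-$*$ topology, the convex set $\cO$ is compact and metrizable, $\sfE$ is continuous (as $\Delta^{-1}$ is compact), and $\sfS_f$ is upper semicontinuous (as $f$ is concave). Hence $\sfE(\cO)$ is an interval $[\sfe_{min},\sfe_{max}]$, and for each $\sfe$ in it the maximum
\begin{equation}\label{eq:micro}
\cS(\sfe)=\max\left\{\sfS_f(\omega):\ \omega\in\cO,\ \sfE(\omega)=\sfe\right\}
\end{equation}
is attained. For the same reasons, at each \emph{inverse temperature} $\beta\in\RR$ the \emph{free energy}
\[
\sfF_\beta(\omega)=\sfS_f(\omega)-\beta\sfE(\omega)
\]
has a maximizer in $\cO$. The two problems are linked as follows.

\begin{theorem}\label{thm:general}
Suppose that, for every $\beta\in\RR$, $\sfF_\beta$ has only one maximizer $\omega_\beta$ in $\cO$. Then $\cS$ is strictly concave on $[\sfe_{min},\sfe_{max}]$. Moreover, for $\sfe\in(\sfe_{min},\sfe_{max})$ the maximizer in \eqref{eq:micro} is unique, and it is one of the $\omega_\beta$.
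\end{theorem}

\begin{remark}
The concavity statement is \cite[Proposition 2.1]{CZD}, with no condition on $f'$. That proposition is the form of \cite[Theorem 1]{CZD} which is proved and applied there. The wording of \cite[Theorem 1]{CZD} instead assumes uniqueness in \eqref{eq:micro}. We make no claim about that variant, which plays no role in the results below.
\end{remark}

\subsection{Main results in the disk}
Let now $\Omega=\DD$ be the unit disk, and let $\sfS_f$ be the Boltzmann entropy
\[
\sfS(\omega)=-\frac1\pi\int_\DD\omega\log\omega\dd x .
\]
The concavity of $\cS$ for a patch in the disk was left open in \v Sver\'ak's notes \cite{Sverak} and established by Coti Zelati and Delgadino. The purpose of this note is to give a simpler proof of their two main results \cite[Theorems 2 and 3]{CZD}. Monotonicity of radial functions is understood in the weak sense.

\begin{theorem}\label{thm:concavity}
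For every $\sfm\in(0,1)$, the function $\cS$ is strictly concave on $[\sfe_{min},\sfe_{max}]$. In addition,
\begin{enumerate}[label=(\alph*)]
\item its maximum is positive and is attained only at $\sfe_\star=\pi\sfm^2/16$;
\item it vanishes at $\sfe_{min}$ and at $\sfe_{max}$;
\item it increases strictly on $[\sfe_{min},\sfe_\star]$ and decreases strictly on $[\sfe_\star,\sfe_{max}]$.
\end{enumerate}
\end{theorem}

By Theorem \ref{thm:general}, the substance of this statement lies in the next one.

\begin{theorem}\label{thm:uniqueness}
For every $\sfm\in(0,1)$ and $\beta\in\RR$, the free energy $\sfF_\beta$ has exactly one maximizer $\omega_\beta$ in $\cO$. It is radially increasing for $\beta\ge0$ and radially decreasing for $\beta\le0$, and $\omega_0\equiv\sfm$.
\end{theorem}

The difficult case is $\beta<0$, where $\sfF_\beta$ is the sum of a concave and a convex functional. As in \cite{CZD}, symmetrization reduces it to radial vorticities. We describe such a vorticity by the squared radius $X(q)$ of the centered disk carrying mass $\pi q$. Then $\sfE$ is linear in $\log X$, $\sfS$ is the integral of $\log X'$, and the bound $\omega\le1$ reads $X'\ge1$. The geometric mean $\sqrt{X_0X_1}$ therefore averages the energy, while the single inequality
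\[
\big(\sqrt{X_0X_1}\,\big)'\ge\sqrt{X_0'X_1'}
\]
takes care of both the entropy and the bound.

\subsection{On earlier work}
The uniqueness proof in \cite{CZD} adapts an argument of Calvez and Carrillo \cite{CC} for the Keller--Segel free energy, which is not displacement convex. It compares a maximizer with a competitor through the radial transport map, Jensen's inequality and the Euler--Lagrange equation. The bound $\omega\le1$ is handled by selecting a maximizer with the smallest core $\{\omega=1\}$. Concavity of $\cS$ is then deduced from a min-max principle and a computation of subdifferentials. We keep the overall plan of \cite{CZD} and its elementary facts on radial energies, but use none of these steps, and quote no result from that paper.

Interpolating transport maps to prove uniqueness is McCann's idea \cite{McCann}; here it is applied to the logarithm of the radius. Without the pointwise bound, the resulting concavity has a well-known counterpart in K\"ahler geometry. Indeed, in terms of $Y=\log X$ the free energy is $\int\log Y'$ plus a linear functional, which up to sign is the form of Donaldson's toric K-energy \cite{Donaldson} in dimension one. Related convexity properties are used by Berman and Berndtsson \cite{BB} in the ball, and by Berman \cite{Berman} to prove concavity of the entropy for mean field models with no bound on the density. The observation made here is that this interpolation applies to the patch problem and preserves the constraint $\omega\le1$. The proof of Theorem \ref{thm:general} is the classical supporting line argument for the equivalence of ensembles, see \cite{CLMP,EHT}.

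Apart from standard real analysis, the only result we quote is Riesz's rearrangement inequality with its equality case, stated in Section \ref{sec:disk}.

\section{From uniqueness to concavity}\label{sec:general}

In this section $\Omega$ and $f$ are general. We show that $\cS$ has a strict supporting line at every interior energy level.

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $\beta_n\to\beta$, and suppose that $\omega_{\beta_n}$ converges weakly-$*$ to $\bar\omega$. For each $\omega\in\cO$,
\[
\sfF_\beta(\bar\omega)\ge\limsup_{n\to\infty}\sfF_{\beta_n}(\omega_{\beta_n})\ge\lim_{n\to\infty}\sfF_{\beta_n}(\omega)=\sfF_\beta(\omega),
\]
so $\bar\omega=\omega_\beta$ by uniqueness. Since $\cO$ is compact, $\beta\mapsto\sfE(\omega_\beta)$ is continuous. Maximality also gives
\[
\beta\big(\sfE(\omega_\beta)-\sfE(\omega)\big)\le\max f-\min f,\qquad\forall\omega\in\cO .
\]
Choosing $\omega$ with extreme energy, we see that $\sfE(\omega_\beta)$ tends to $\sfe_{min}$ as $\beta\to+\infty$ and to $\sfe_{max}$ as $\beta\to-\infty$.

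Thus every $\sfe\in(\sfe_{min},\sfe_{max})$ equals $\sfE(\omega_\beta)$ for some $\beta$, and for this $\beta$ uniqueness reads
\[
\sfS_f(\omega)<\sfS_f(\omega_\beta)+\beta\big(\sfE(\omega)-\sfe\big),\qquad\forall\omega\in\cO\setminus\{\omega_\beta\}.
\]
It follows that $\omega_\beta$ is the only maximizer in \eqref{eq:micro}, and that
\begin{equation}\label{eq:support}
\cS(\sfe')<\cS(\sfe)+\beta(\sfe'-\sfe),\qquad\forall\sfe'\in[\sfe_{min},\sfe_{max}]\setminus\{\sfe\}.
\end{equation}
If $\sfe=(1-t)\sfe_0+t\sfe_1$ with $\sfe_0\ne\sfe_1$ and $t\in(0,1)$, then averaging \eqref{eq:support} over $\sfe'=\sfe_0,\sfe_1$ yields $(1-t)\cS(\sfe_0)+t\cS(\sfe_1)<\cS(\sfe)$.
\end{proof}

\section{Energy and symmetrization in the disk}\label{sec:disk}

From here on $\Omega=\DD$ and $f(z)=-z\log z$. We write a radial $\omega\in\cO$ as $\omega(x)=w(|x|^2)$, and set
\[
M(s)=\int_0^sw(\sigma)\dd\sigma=\frac1\pi\int_{\{|x|^2<s\}}\omega\dd x,\qquad s\in[0,1].
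\]
By the divergence theorem $\partial_r\psi=M(r^2)/(2r)$, and so
\begin{equation}\label{eq:radial}
\sfE(\omega)=\frac\pi8\int_0^1\frac{M(s)^2}{s}\dd s,\qquad \sfS(\omega)=-\int_0^1w\log w\dd s .
\end{equation}

\subsection{Symmetrization}
Let $g^\sharp$ denote the symmetric decreasing rearrangement of $g$. We use Riesz's inequality, with Lieb's equality case, in the following form \cite[Theorems 3.7 and 3.9]{LL}. If $k\in L^1(\RR^2)$ is a positive, strictly decreasing function of $|x|$, and $g\ge0$ is bounded and compactly supported, then
\begin{equation}\label{eq:Riesz}
\iint k(x-y)g(x)g(y)\dd x\dd y\le\iint k(x-y)g^\sharp(x)g^\sharp(y)\dd x\dd y,
\end{equation}
with equality only if $g$ is a translate of $g^\sharp$.

Extending $\omega\in\cO$ by zero, we have $\omega^\sharp\in\cO$ and $\sfS(\omega^\sharp)=\sfS(\omega)$. The next lemma is a known consequence of Talenti's comparison theorem and its equality case \cite{Talenti,Kesavan}. In the disk it follows directly from \eqref{eq:Riesz}.

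\begin{lemma}\label{lem:sym}
If $\omega\in\cO$ and $\omega\ne\omega^\sharp$, then $\sfE(\omega)<\sfE(\omega^\sharp)$.
\end{lemma}

\begin{proof}
In complex notation, the Green function of $-\Delta$ in $\DD$ is $\frac1{2\pi}\log\frac{|1-x\bar y|}{|x-y|}$. Expanding $\log|1-x\bar y|=-\operatorname{Re}\sum_{n\ge1}(x\bar y)^n/n$, a series which converges absolutely in $L^1(\DD\times\DD)$, we get
\[
4\pi\sfE(\omega)=\iint_{\DD\times\DD}\log\frac1{|x-y|}\,\omega(x)\omega(y)\dd x\dd y-\sum_{n\ge1}\frac1n\left|\int_\DD x^n\omega(x)\dd x\right|^2 .
\]
When $\omega$ is replaced by $\omega^\sharp$, the series vanishes. The double integral does not decrease, by \eqref{eq:Riesz} with a kernel equal to $\log(3/|x|)$ for $|x|\le2$; the constant $\log3$ contributes equally to both sides. Hence $\sfE(\omega)\le\sfE(\omega^\sharp)$. Equality forces both $\omega=\omega^\sharp(\cdot-a)$ for some $a$ and $\int_\DD x\,\omega\dd x=0$. The last integral equals $\pi\sfm a$, so $a=0$.
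\end{proof}

\subsection{The extreme energies}
Formula \eqref{eq:radial} identifies the states at the two ends of the energy range.

\begin{lemma}\label{lem:ends}
The only element of $\cO$ with energy $\sfe_{max}$ is $\mathbf 1_{\{|x|^2<\sfm\}}$, and the only one with energy $\sfe_{min}$ is $\mathbf 1_{\{|x|^2>1-\sfm\}}$.
\end{lemma}

\begin{proof}
A maximizer of $\sfE$ is radial by Lemma \ref{lem:sym}. The minimizer is unique since $\sfE$ is strictly convex, so it is radial by rotation invariance. For radial $\omega\in\cO$ we have
\[
\max\{0,s-1+\sfm\}\le M(s)\le\min\{s,\sfm\},
\]
and the two bounds are the functions $M$ of the two patches in the statement. We conclude by \eqref{eq:radial}.
\end{proof}

\section{Uniqueness of the free energy maximizer}\label{sec:unique}

Let $\cR$ be the set of radial $\omega\in\cO$ whose profile $w$ is bounded away from zero on compact subintervals of $(0,1)$. The key step is the following midpoint inequality.

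\begin{proposition}\label{prop:mid}
For any two distinct $\omega^0,\omega^1\in\cR$, there is $\omega\in\cR$ such that
\[
\sfE(\omega)=\frac{\sfE(\omega^0)+\sfE(\omega^1)}2\qquad\text{and}\qquad\sfS(\omega)>\frac{\sfS(\omega^0)+\sfS(\omega^1)}2 .
\]
\end{proposition}

\subsection{The geometric mean}
Let $\cX$ be the set of continuous functions $X:[0,\sfm]\to[0,1]$ that are locally Lipschitz in $(0,\sfm)$ and satisfy
\[
X(0)=0,\qquad X(\sfm)=1,\qquad X'\ge1\quad\text{a.e.}
\]

\begin{lemma}\label{lem:coord}
The map $\omega\mapsto X=M^{-1}$ is a bijection from $\cR$ onto $\cX$, and
\begin{equation}\label{eq:coord}
\sfE(\omega)=-\frac\pi4\int_0^\sfm q\log X(q)\dd q,\qquad\sfS(\omega)=\int_0^\sfm\log X'(q)\dd q .
\end{equation}
\end{lemma}

\begin{proof}
The difference quotients of an increasing homeomorphism $M:[0,1]\to[0,\sfm]$ lie in $[c,1]$ on some interval if and only if those of its inverse lie in $[1,1/c]$ on the image interval. This gives the bijection, with $w=M'$. Both maps are locally Lipschitz in the interior, so $w(X(q))X'(q)=1$ a.e., and we may substitute $s=X(q)$, $w(s)\dd s=\dd q$. The formula for $\sfS$ then follows from \eqref{eq:radial}. So does the one for $\sfE$, after the integration by parts
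\[
\int_0^1\frac{M(s)^2}{s}\dd s=-2\int_0^1M(s)\,w(s)\log s\dd s,
\]
in which the boundary terms vanish because $M(s)\le s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mid}]
Let $X_0,X_1\in\cX$ correspond to $\omega^0,\omega^1$, and set $X=\sqrt{X_0X_1}$. This function is continuous, is locally Lipschitz in $(0,\sfm)$, and has the required boundary values. By the inequality between arithmetic and geometric means,
\begin{equation}\label{eq:AMGM}
X'=\frac X2\left(\frac{X_0'}{X_0}+\frac{X_1'}{X_1}\right)\ge X\sqrt{\frac{X_0'X_1'}{X_0X_1}}=\sqrt{X_0'X_1'}\ge1\qquad\text{a.e.}
\end{equation}
Hence $X\in\cX$, and $X$ corresponds to some $\omega\in\cR$.

The first inequality in \eqref{eq:AMGM} is strict on a set of positive measure. Otherwise $\log(X_0/X_1)$ would have zero derivative a.e., so it would be equal to its value $0$ at $q=\sfm$, contradicting $\omega^0\ne\omega^1$. Both claims now follow from \eqref{eq:coord}, since
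\[
\log X=\tfrac12(\log X_0+\log X_1),\qquad\log X'\ge\tfrac12(\log X_0'+\log X_1'),
\]
with strict inequality on a set of positive measure.
\end{proof}

\subsection{Proofs of the main results}
It remains to check that the proposition applies to maximizers.

\begin{lemma}\label{lem:pos}
If $\beta<0$, then every maximizer $\omega$ of $\sfF_\beta$ in $\cO$ is radially decreasing and belongs to $\cR$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:sym} gives $\omega=\omega^\sharp$. As $w$ is decreasing, it suffices to show that $Z=\{\omega=0\}$ is a null set. For $t\in(0,1)$, consider $\tilde\omega_t=(1-t)\omega+t\sfm\in\cO$. Since $f$ is concave and nonnegative on $[0,1]$, we have $f(\tilde\omega_t)\ge(1-t)f(\omega)$, while on $Z$ we have $f(\omega)=0$ and $f(\tilde\omega_t)=f(t\sfm)$. Moreover $\sfE(\tilde\omega_t)$ is a polynomial in $t$. Therefore, for some $C$ independent of $t$,
\[
0\ge\sfF_\beta(\tilde\omega_t)-\sfF_\beta(\omega)\ge\frac{|Z|}\pi f(t\sfm)-Ct .
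\]
Since $f(t\sfm)/t\to+\infty$ as $t\to0$, this forces $|Z|=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
Existence was noted in Section \ref{sec:intro}. Let $\beta<0$. By Lemma \ref{lem:pos}, all maximizers are radially decreasing and lie in $\cR$. If there were two of them, Proposition \ref{prop:mid} would produce an element of $\cO$ with strictly larger free energy.

Let $\beta\ge0$. Then $\sfF_\beta$ is strictly concave, so its maximizer is unique, and hence radial. Replacing its profile $w$ by the increasing rearrangement of $w$ on $(0,1)$ preserves $\sfS$ and does not increase $M(s)$ for any $s$. By \eqref{eq:radial} the result is again a maximizer, so $w$ is increasing. Finally, $\omega_0\equiv\sfm$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:concavity}]
Strict concavity follows from Theorems \ref{thm:general} and \ref{thm:uniqueness}. The only maximizer of $\sfS=\sfF_0$ is the constant $\sfm$. Its entropy is $f(\sfm)>0$, and its energy is $\pi\sfm^2/16$ by \eqref{eq:radial}, which proves (a). Item (b) follows from Lemma \ref{lem:ends}, because $f(0)=f(1)=0$. A strictly concave function is strictly monotone on each side of its maximum, and this is (c).
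\end{proof}

\begin{remark}[The Robert--Sommeria--Miller entropy]
Theorems \ref{thm:concavity} and \ref{thm:uniqueness} also hold for $f(z)=-z\log z-(1-z)\log(1-z)$. Outside Proposition \ref{prop:mid}, we only used that $f$ is strictly concave, that $f(0)=f(1)=0$, and that $f(z)/z\to+\infty$ as $z\to0$. In \eqref{eq:coord}, the entropy becomes $\int_0^\sfm\varphi(\log X')\dd q$ with $\varphi(\tau)={\rm e}^\tau f({\rm e}^{-\tau})$ for $\tau\ge0$. Here
\[
\varphi'(\tau)=-{\rm e}^{\tau}\log(1-{\rm e}^{-\tau})=\sum_{n\ge0}\frac{{\rm e}^{-n\tau}}{n+1},\qquad\tau>0,
\]
so $\varphi$ is strictly increasing and concave. Hence \eqref{eq:AMGM} again yields Proposition \ref{prop:mid}.
\end{remark}

\end{document}
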